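\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\Gloc}{\Gamma_{\mathrm{loc}}}
\newcommand{\Gs}{\Gamma_{\mathrm{s}}^p}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Wp}{W^{1,p}(\Omega)}
\newcommand{\Cbar}{C(\overline{\Omega})}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\phi}{\varphi}

\title[Uniqueness of the approximative trace]{An elementary proof of the uniqueness criteria for the approximative trace}
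\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauter proved that on an arbitrary open set $\Omega\subset\RR^d$ the approximative trace in $\Wp$, $1\le p\le\infty$, is unique wherever $\Omega$ has positive upper Lebesgue density. We give a short proof which uses neither rectifiability, nor sets of finite perimeter, nor capacities. It rests on one inequality for the Hausdorff content in a cube. The same inequality gives, in a few lines each, Sauter's uniqueness theorems for open sets with continuous boundary and for connected open sets in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with boundary values of Sobolev functions on an arbitrary open set $\Omega\subset\RR^d$, whose boundary $\Gamma$ carries the Hausdorff measure $\Hm$. A trace operator need not exist in this generality. Following Arendt and ter~Elst~\cite{AtE11}, one calls $\phi$ an \emph{approximative trace} of $u\in\Wp$ if $u$ is a limit of Sobolev functions that are continuous on $\overline\Omega$ and whose boundary values converge to $\phi$. It can happen that the zero function has a nonzero approximative trace~\cite{AW03,BG10}. For $p=2$ this is the obstruction to the closability of the Robin form that was encountered in~\cite{Dan00,AW03}.

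Sauter~\cite{Sau20} found very weak geometric conditions that rule this out. We give new proofs of the following three results of his, the first of which is his main theorem.
\begin{enumerate}
\item[1.] An approximative trace of the zero function vanishes at $\Hm$-a.e.\ point where $\Omega$ has positive upper Lebesgue density \cite[Theorem~4.15]{Sau20}; see Theorem~\ref{thm:density}.
\item[2.] Uniqueness holds on every open set with continuous boundary \cite[Theorem~4.11]{Sau20}; see Theorem~\ref{thm:continuous}.
\item[3.] Uniqueness holds on every connected open set in $\RR^2$ \cite[Corollary~5.4]{Sau20}; see Theorem~\ref{thm:plane}.
\end{enumerate}

The only earlier proofs known to us are those in~\cite{Sau20}; for later work on traces on rough domains see~\cite{AtES24,EGMO26}. In~\cite{Sau20} the first result is obtained by splitting the boundary according to the structure theory of sets of finite perimeter. The rectifiable part is treated with approximate tangent planes and Lipschitz graphs, and the points of density one with the results of Federer and Ziemer on the $1$-capacity~\cite{FZ72}. The second result needs in addition theorems of Federer~\cite{Fed60}, Krickeberg and Miranda on the area of continuous graphs. The third needs the decomposition of planar sets of finite perimeter by Jordan curves~\cite{ACMM01}.

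We replace all of this by one estimate. Let $h$ be the $(d-1)$-dimensional Hausdorff content. Suppose that a null sequence in $\Wp$ consists of functions that are continuous on $\overline\Omega$ and at least $1$ on a compact set $K\subset\Gamma$. Then
\[
  \min\{h(F),\,h(K\cap Q)\}\le c_d\,\Hm(Q\cap\Gamma\setminus K)
\]
for every cube $Q$ and every compact $F\subset\Omega\cap Q$. The reason is that $\Gamma\setminus K$, together with a level set of arbitrarily small area, separates $F$ from $K$ in $Q$. Since $\Gamma\setminus K$ has little measure near $K$, it follows that $\Omega$ contains no set of substantial content near a typical point of $K$. In each of the three situations above there is an obvious such set: a set of substantial volume, a translate of a piece of the boundary, or a curve. Apart from basic measure theory and mollification, the only result that we use without proof is the coarea formula for smooth functions.

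Several ingredients are borrowed. Choosing a level set of small area, and a neighbourhood of $K$ in which $\Gamma\setminus K$ is small, is Sauter's approach to the points of density one \cite[Proposition~4.13]{Sau20}. He also remarks that this case can be simplified along the lines of \cite[Section~5.6.3]{EG92}. Lemma~\ref{lem:boxing} is a relative form of Gustin's boxing inequality~\cite{Gus60}. We prove it by a dyadic version of Federer's argument~\cite{Fed60}, starting from the familiar proof of the Poincar\'e inequality on a cube along coordinate paths. Our notion of thinness is close to Lahti's $1$-thinness. He uses a local boxing inequality to show that the measure theoretic interior of a set of finite perimeter is $1$-thin at almost every point of density zero \cite[Lemmas~3.2 and~3.3]{Lah17}. What we add is the symmetric estimate above, which makes a decomposition of the boundary unnecessary, and the observation that it yields all three theorems directly.

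The paper is organised as follows. Section~\ref{sec:prelim} fixes the setting and recalls some standard facts. The estimate is proved in Section~\ref{sec:zero}. We deduce the first two results in Section~\ref{sec:criterion} and the third in Section~\ref{sec:plane}. As an application, Section~\ref{sec:application} answers a question from~\cite{Sau20}: in the plane, uniqueness does not depend on $p\in[1,\infty)$.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\RR^d$ is a nonempty open set with boundary $\Gamma$, and $1\le p\le\infty$. Functions are real-valued and $\abs{A}$ is the Lebesgue measure of $A$. We write $\overline D(\Omega,z)$ for the upper limit of $\abs{\Omega\cap B(z,r)}/\abs{B(z,r)}$ as $r\to0$, and $D(\Omega,z)$ for the limit if it exists.

We work in the setting of~\cite{Sau20}. Let $\Gloc$ be the set of those $z\in\Gamma$ that have an open neighbourhood $U$ with $\Hm(\Gamma\cap U)<\infty$. This set is $\sigma$-compact, and each of its compact subsets also has such a neighbourhood. The space $\Lloc(\Gamma)$ consists of the Borel functions on $\Gamma$, modulo $\Hm$-nullsets, that vanish off $\Gloc$ and are integrable on compact subsets of $\Gloc$. Convergence in this space means $L^1$-convergence on each of these compact sets.

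\begin{definition}
Let $Z^p$ be the set of \textbf{approximative traces of the zero function}, that is, of all $\phi\in\Lloc(\Gamma)$ for which there are $u_n\in\Wp\cap\Cbar$ with $u_n\to0$ in $\Wp$ and $u_n|_\Gamma\to\phi$ in $\Lloc(\Gamma)$. The approximative trace in $\Wp$ is \textbf{unique on} a Borel set $A\subset\Gloc$ if every $\phi\in Z^p$ vanishes $\Hm$-a.e.\ on $A$. It is \textbf{unique} if $Z^p=\{0\}$.
\end{definition}

The results in~\cite{Sau20} are phrased in terms of a Borel set $\Gs\subset\Gloc$ that is defined by $Z^p=\Lloc(\Gs)$. We do not need this set. Our statements about $[\phi\ne0]$ for $\phi\in Z^p$ turn into statements about $\Gs$ on taking $\phi=\one_{\Gs}$.

A \textbf{cube} is a set $Q=Q(z,r)=\{x\in\RR^d:\abs{x-z}_\infty<r\}$, and $\ell(Q)=2r$ is its side length. The \textbf{content} of a set $A\subset\RR^d$ is
\[
  h(A):=\inf\Bigl\{\sum\nolimits_j\ell(R_j)^{d-1} : A\subset\bigcup\nolimits_j\overline{R_j}\Bigr\},
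\]
where $(R_j)$ runs through the at most countable families of cubes. It is immediate from the definitions that $h$ is a translation invariant outer measure, that $h\le C\Hm$ with $C$ depending only on $d$, and that $h(A)=0$ implies $\Hm(A)=0$. For open $V$ we put
\[
  h_*(V):=\sup\{h(F): F\subset V\text{ compact}\}.
\]
Any two cubes satisfy $\abs{\overline R\cap Q}\le\ell(Q)\ell(R)^{d-1}$. Therefore
\begin{equation}\label{eq:volume}
  \abs{V}\le\ell(Q)\,h_*(V)\qquad\text{for all open }V\subset Q.
\end{equation}

We need two textbook facts about functions on an open set $V\subset\RR^d$. The first is the coarea formula \cite[Section~3.4]{EG92}: if $w\in C^\infty(V)$, then
\begin{equation}\label{eq:coarea}
  \int_\RR\Hm([w=t])\,\mathrm{d}t=\int_V\abs{\nabla w}.
\end{equation}
The second is that for $v\in W^{1,1}(V)\cap C(V)$ and $\eps>0$ there is a $w\in C^\infty(V)$ such that $w-v$ has norm at most $\eps$ both in $W^{1,1}(V)$ and in the supremum norm. This is the construction of Meyers and Serrin~\cite{MS64}: take a locally finite partition of unity $(\psi_j)_{j\ge1}$ in $C_c^\infty(V)$, mollify $\psi_jv$ with an error below $2^{-j}\eps$ in both norms while keeping the supports locally finite, and sum.

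Finally, we use an easy case of Besicovitch's covering theorem, whose usual proof we include.

\begin{lemma}\label{lem:cover}
Let $N\subset\RR^d$ be bounded, and for each $z\in N$ let $Q_z=Q(z,r_z)$ with $r_z\in\{2^{-k}:k\in\NN\}$. Then at most countably many of these cubes cover $N$ in such a way that no point of $\RR^d$ lies in more than $2^d$ of them.
\end{lemma}
\begin{proof}
For $k=1,2,\dots$ in turn, keep selecting cubes $Q_z$ with $r_z=2^{-k}$ whose centre is not yet covered. Each stage terminates because $N$ is bounded. The selected cubes cover $N$, and any two of their centres satisfy $\abs{z-z'}_\infty\ge\max\{r_z,r_{z'}\}$. If both cubes contain $x$, then $z-x$ and $z'-x$ do not lie in a common closed orthant, as otherwise $\abs{z-z'}_\infty\le\max\{\abs{z-x}_\infty,\abs{z'-x}_\infty\}<\max\{r_z,r_{z'}\}$.
\end{proof}

\section{An estimate for the approximative traces of the zero function}\label{sec:zero}

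In this section we prove the estimate announced in the introduction. We first pass from the elements of $Z^p$ to compact sets.

\begin{definition}
A compact set $K\subset\Gloc$ is \textbf{singular} if there are $u_n\in\Wp\cap\Cbar$ such that $u_n\to0$ in $\Wp$ and $\abs{u_n}\ge1$ on $K$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:singular}
If $\phi\in Z^p$, then countably many singular sets cover $\Hm$-almost all of $[\phi\ne0]$.
\end{lemma}
\begin{proof}
Take $(u_n)$ as in the definition of $Z^p$ and compact sets $M_m$ increasing to $\Gloc$. Along a subsequence, which we do not relabel, $u_n\to\phi$ holds $\Hm$-a.e.\ on $\Gloc$. So the compact sets
\[
  K_m:=\{z\in M_m:\abs{u_n(z)}\ge 1/m\text{ for all }n\ge m\}
\]
cover almost all of $[\phi\ne0]$. The sequence $(mu_n)_{n\ge m}$ shows that $K_m$ is singular.
\end{proof}

The next lemma says that if a cube is cut into two parts, then the area of the cut controls the content of one of them. Set $c_d:=2^{d+2}d$.

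\begin{lemma}\label{lem:boxing}
Let $Q$ be a cube and $G\subset Q$ open. Then
\[
  \min\{h(G),\,h(Q\setminus\overline G)\}\le c_d\,\Hm(Q\cap\partial G).
\]
\end{lemma}
\begin{proof}
One of the disjoint open sets $G$ and $Q\setminus\overline G$, call it $E$, satisfies $\abs E\le\frac12\abs Q$. The set $S:=Q\cap\partial G$ contains $Q\cap\partial E$. For a cube $R\subset Q$ put $\theta(R):=\abs{E\cap R}/\abs R$. We claim that
\begin{equation}\label{eq:isoperimetric}
  \theta(R)\bigl(1-\theta(R)\bigr)\le d\,\frac{\Hm(S\cap R)}{\ell(R)^{d-1}}.
\end{equation}
Choose $x,y\in R$ independently and uniformly at random, and join them in $R$ by the polygonal path with vertices $(y_1,\dots,y_i,x_{i+1},\dots,x_d)$, $i=0,\dots,d$. The left-hand side of~\eqref{eq:isoperimetric} is the probability that $x\in E$ and $y\notin E$, and in this event the path meets $S\cap R$. If the $i$th edge meets $S\cap R$, then the point $(y_1,\dots,y_{i-1},x_{i+1},\dots,x_d)$ lies in the projection of $S\cap R$ along the $i$th axis. This point is uniformly distributed in the projection of $R$, and projections do not increase $\Hm$. So the $i$th edge meets $S\cap R$ with probability at most $\Hm(S\cap R)/\ell(R)^{d-1}$. Summing over $i$ gives~\eqref{eq:isoperimetric}.

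Now consider the dyadic subcubes of $Q$, including $Q$ itself, and let $(R_j)$ be the maximal ones among those with $\theta\ge2^{-d-1}$. They are pairwise disjoint. Their closures cover $E$, since each point of the open set $E$ lies in the closure of a dyadic cube with $\theta=1$. Moreover $\theta(R_j)\le\frac12$: either $R_j=Q$, or the parent $R'$ of $R_j$ satisfies $\theta(R_j)\le2^d\theta(R')<\frac12$. Hence the left-hand side of~\eqref{eq:isoperimetric} is at least $2^{-d-2}$ for each $R_j$, and
\[
  h(E)\le\sum_j\ell(R_j)^{d-1}\le c_d\sum_j\Hm(S\cap R_j)\le c_d\,\Hm(S).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $K$ be singular and $Q$ a cube. Then
\begin{equation}\label{eq:estimate}
  \min\{h_*(\Omega\cap Q),\,h(K\cap Q)\}\le c_d\,\Hm(Q\cap\Gamma\setminus K).
\end{equation}
\end{proposition}
\begin{proof}
Put $V:=\Omega\cap Q$. Let $F\subset V$ be compact and $\eps>0$. Choose $\eta\in C_c^\infty(V)$ with $\eta=1$ on $F$, and let $(u_n)$ be as in the definition of a singular set. The functions $(1-\eta)\abs{u_n}$ are continuous on $\overline\Omega$, vanish on $F$ and are at least $1$ on $K$. They tend to $0$ in $W^{1,1}(V)$ because $V$ is bounded. Let $v$ be one of them with $\int_V\abs{\nabla v}<\eps$, and choose $w\in C^\infty(V)$ with $\abs{w-v}\le\frac14$ on $V$ and $\int_V\abs{\nabla w}<\eps$. By~\eqref{eq:coarea} there is a $t\in(\frac14,\frac34)$ with $\Hm([w=t])\le2\eps$.

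The open set $G:=\{x\in V:w(x)<t\}$ contains $F$. By continuity, $v\le t+\frac14<1$ on $\overline G$, so $K\cap\overline G=\emptyset$. A point of $Q\cap\partial G$ either lies in $V$, and then in $[w=t]$, or it lies in $\Gamma$, and then in $\Gamma\setminus K$. Thus Lemma~\ref{lem:boxing} gives
\[
  \min\{h(F),\,h(K\cap Q)\}\le c_d\bigl(2\eps+\Hm(Q\cap\Gamma\setminus K)\bigr).
\]
Let $\eps\to0$ and take the supremum over $F$.
\end{proof}

\section{Geometric criteria for the uniqueness of the approximative trace}\label{sec:criterion}

We now sum the estimate~\eqref{eq:estimate} over a cover of $K$. The outcome is that uniqueness can fail only where $\Omega$ has much less content than its own boundary.

\begin{definition}
We call $\Omega$ \textbf{thin} at $z\in\Gamma$ if for every $\delta\in(0,1)$ the inequality
\begin{equation}\label{eq:thin}
  h_*(\Omega\cap Q)\le\delta\,h(\Gamma\cap Q),\qquad Q=Q(z,2^{-k}),
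\end{equation}
holds for all but finitely many $k\in\NN$.
\end{definition}

\begin{proposition}\label{prop:thin}
If $\phi\in Z^p$, then $\Omega$ is thin at $\Hm$-a.e.\ point of $[\phi\ne0]$.
\end{proposition}
\begin{proof}
Let $K$ be singular, let $\delta\in(0,1)$ be rational, and let $N$ be the set of all $z\in K$ for which~\eqref{eq:thin} fails for infinitely many $k$. By Lemma~\ref{lem:singular} it is enough to show that $h(N)=0$.

Let $U\supset K$ be open. For each $z\in N$ choose a cube $Q_z=Q(z,2^{-k})\subset U$ that violates~\eqref{eq:thin}. For this cube both entries of the minimum in~\eqref{eq:estimate} are at least $\delta\,h(K\cap Q_z)$. So the cover $(Q_j)$ of $N$ provided by Lemma~\ref{lem:cover} satisfies
\[
  \delta\,h(N)\le\sum_j\delta\,h(K\cap Q_j)\le c_d\sum_j\Hm(Q_j\cap\Gamma\setminus K)\le2^dc_d\,\Hm(U\cap\Gamma\setminus K).
\]
Take for $U$ the $\frac1n$-neighbourhood of $K$. As $K$ is a compact subset of $\Gloc$, the sets $U\cap\Gamma\setminus K$ have finite measure for large $n$ and decrease to the empty set. Hence $h(N)=0$.
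\end{proof}

This contains the main theorem of~\cite{Sau20}.

\begin{theorem}\label{thm:density}
Let $\Omega\subset\RR^d$ be open, $1\le p\le\infty$ and $\phi\in Z^p$. Then $D(\Omega,z)=0$ for $\Hm$-a.e.\ $z\in[\phi\ne0]$. Consequently $\Omega$ has density $0$ at $\Hm$-a.e.\ point of $\Gs$, and the approximative trace is unique on every Borel set $A\subset\Gloc$ on which $\overline D(\Omega,\cdot)>0$ holds $\Hm$-a.e.
\end{theorem}
\begin{proof}
Suppose that $\Omega$ is thin at $z$. Since $h(\Gamma\cap Q)\le\ell(Q)^{d-1}$, it follows from~\eqref{eq:volume} and~\eqref{eq:thin} that $\abs{\Omega\cap Q}/\abs Q\to0$ for $Q=Q(z,2^{-k})$ as $k\to\infty$. Every small ball $B(z,r)$ lies in such a cube with $2^{-k}<2r$, so $D(\Omega,z)=0$. Now apply Proposition~\ref{prop:thin}.
\end{proof}

Recall that $\Omega$ has \textbf{continuous boundary} if near each boundary point it coincides, in suitable orthogonal coordinates, with the strict subgraph of a continuous function. In this case every $z\in\Gamma$ has a neighbourhood $W$ and a vector $e$ such that $x+te\in\Omega$ for all $x\in\Gamma\cap W$ and $t\in(0,1)$.

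\begin{theorem}\label{thm:continuous}
If $\Omega\subset\RR^d$ is open and has continuous boundary, then the approximative trace in $\Wp$ is unique for all $1\le p\le\infty$.
\end{theorem}
\begin{proof}
Let $z\in\Gloc$, and take $W$ and $e$ as above. Let $Q\subset W$ be any cube centred at $z$ with $\Hm(\Gamma\cap Q)<\infty$. If $F\subset\Gamma\cap Q$ is compact, then $F+te\subset\Omega\cap Q$ for small $t>0$. Hence $h(F)\le h_*(\Omega\cap Q)$, and therefore
\[
  h(\Gamma\cap Q)\le h_*(\Omega\cap Q)+C\,\Hm(\Gamma\cap Q\setminus F).
\]
Letting $F$ increase to $\Gamma\cap Q$, we obtain $h(\Gamma\cap Q)\le h_*(\Omega\cap Q)$. The right-hand side is finite, and it is positive by~\eqref{eq:volume}. So~\eqref{eq:thin} fails for $\delta=\frac12$ and all large $k$. Thus $\Omega$ is thin at no point of $\Gloc$, and $Z^p=\{0\}$ by Proposition~\ref{prop:thin}.
\end{proof}

\section{Uniqueness in two dimensions}\label{sec:plane}

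In the plane the content is one-dimensional, so connectedness alone bounds it from below. Let $d=2$. For $z\in\Gamma$ and $r>0$ consider the set of distances
\[
  T(z,r):=\{\abs{x-z}_\infty:x\in\Omega\cap Q(z,r)\},
\]
which is an open subset of $(0,r)$. The map $x\mapsto\abs{x-z}_\infty$ sends a closed square of side $\ell$ onto an interval of length at most $\ell$. Exhausting $\Omega\cap Q(z,r)$ by compact sets, we get $\abs{T(z,r)}\le h_*(\Omega\cap Q(z,r))$. Moreover $h(\Gamma\cap Q(z,r))\le2r$. So if $\Omega$ is thin at $z$, then~\eqref{eq:thin} with $\delta=\frac18$ shows that
\begin{equation}\label{eq:radii}
  \abs{T(z,r)}\le r/4\qquad\text{for arbitrarily small }r>0.
\end{equation}

\begin{theorem}\label{thm:plane}
If $\Omega\subset\RR^2$ is open and connected, then the approximative trace in $\Wp$ is unique for all $1\le p\le\infty$.
\end{theorem}
\begin{proof}
Let $z\in\Gamma$. The image of $\Omega$ under $x\mapsto\abs{x-z}_\infty$ is a subinterval of $(0,\infty)$ with infimum $0$. So $T(z,r)=(0,r)$ for all small $r$, and~\eqref{eq:radii} fails. Thus $\Omega$ is nowhere thin, and $Z^p=\{0\}$ by Proposition~\ref{prop:thin}.
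\end{proof}

\section{An application}\label{sec:application}

In $\RR^3$ the uniqueness of the approximative trace can depend on $p$ \cite[Example~6.2]{Sau20}. Whether this can happen in the plane is left open in \cite[Remark~6.3\,(c)]{Sau20}. One always has $Z^\infty=\{0\}$, so the question concerns finite exponents. Proposition~\ref{prop:thin} leads to a negative answer.

\begin{proposition}
Let $\Omega\subset\RR^2$ be open and $A\subset\Gloc$ a Borel set. If the approximative trace in $\Wp$ is not unique on $A$ for some $p$, then the approximative trace in $W^{1,q}(\Omega)$ is not unique on $A$ for any $q\in[1,\infty)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:thin} and inner regularity there is a compact $K\subset A$ with $\mathcal H^1(K)>0$ such that $\Omega$ is thin at every point of $K$. Fix $n\in\NN$. For $z\in K$ choose $r=r_z<\frac1n$ as in~\eqref{eq:radii}. Then $J:=[\frac r2,r]\setminus T(z,r)$ has positive measure, and
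\[
  v_z(x):=\frac{\bigl|\{s\in J:s\ge\abs{x-z}_\infty\}\bigr|}{\abs J}
\]
defines a Lipschitz function with values in $[0,1]$ that equals $1$ on $Q(z,\frac r2)$ and $0$ outside $Q(z,r)$. It is locally constant on $\Omega\cap Q(z,r)$ because $T(z,r)$ is open and disjoint from $J$. Hence $\nabla v_z=0$ a.e.\ on $\Omega$.

Cover $K$ by finitely many of the squares $Q(z,\frac{r_z}2)$ and let $u_n$ be the maximum of the corresponding functions $v_z$. Then $\nabla u_n=0$ a.e.\ on $\Omega$ and $\one_K\le u_n\le\one_{U_n}$, where $U_n:=K+Q(0,\frac1n)$. As $\mathcal H^1(\Gamma\cap U_n)<\infty$ for large $n$, dominated convergence gives $u_n\to0$ in $W^{1,q}(\Omega)$ and $u_n|_\Gamma\to\one_K$ in $L^1(\Gamma)$. So $\one_K\in Z^q$.
\end{proof}

\end{document}
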